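\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=31mm]{geometry}
\usepackage{microtype}
\usepackage{xcolor}
\usepackage[colorlinks=true,citecolor=blue!55!black,
            linkcolor=blue!55!black,urlcolor=blue!55!black]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\ep}{\varepsilon}
\newcommand{\trans}{^{\mathsf{t}}}
\newcommand{\frakf}{\mathfrak f}
\newcommand{\Sine}{\mathcal S}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
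\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Shintani invariants and lattice points]
      {Shintani invariants and cyclic quantum dilogarithms by counting lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yalkinoglu's theorem that the Shintani invariants of
a real quadratic field are limits of normalized quotients of cyclic quantum
dilogarithms, for all ray classes and with the same error term. The asymptotic
analysis of $q$-Pochhammer symbols is replaced by a count of the lattice points
on a line. The same count covers the fractions at which a cyclic quantum
dilogarithm vanishes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
Shintani's Kronecker limit formula \cite{shintani} associates with a strict ray
class \(\mathfrak c\) of a real quadratic field \(K\) a finite product
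\(X(\mathfrak c)\) of values of the double sine function \(\Sine\). It splits as
\(X_1(\mathfrak c)X_2(\mathfrak c)\), with one factor for each real place
\cite{yamamoto}. These numbers are the subject of the Stark--Shintani
conjecture, and their algebraicity was recently established by Radchenko and
Wheeler \cite{radchenko-wheeler}.

\noindent
Yalkinoglu \cite{yalkinoglu} showed that each factor can be approximated by
means of the cyclic quantum dilogarithm
\[
 D_{m/N}(x,y)=\prod_{j=1}^{N-1}\bigl(1-\e((j+x)\tfrac mN+y)\bigr)^{j/N},
 \qquad \e(z)=e^{2\pi iz}.
\]
His approximants \(C_G(m,N;x,y)\) are quotients of \(|D|\) at a reduced
fraction \(m/N\) and at its image under a matrix \(G\), normalized so as to
remain finite and positive when a factor vanishes
(Definition~\ref{def:quotient}). We give a simpler proof of his approximation
theorems \cite[Theorems~1.1 and~1.2]{yalkinoglu}.

\noindent
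Let \(\frakf\) be a nonzero proper ideal of \(\mathcal O_K\), let \(\ep>1\) be
the fundamental totally positive unit, and let \(g\) be its order modulo
\(\frakf\). For a fractional ideal \(\Z\omega+\Z\), define
\(H,G\in\mathrm{SL}_2(\Z)\) by
\[
 H(\omega,1)\trans=\ep(\omega,1)\trans,\qquad G=H^{-g}.
\]
The first theorem concerns the identity class \(1_{\frakf}\) in the case
\(\omega=\ep\).

\begin{theorem}[Yalkinoglu]\label{thm:special}
Assume that \(\mathcal O_K=\Z\ep+\Z\) and that \(\frakf\) has a totally
positive generator \(\alpha\). Let \((x,y)\in(0,1]\times[0,1)\) be the rational
pair with \(x\ep+y\in\alpha^{-1}+\mathcal O_K\). Put \(T_n=\ep^n+\ep^{-n}\), and
let \(m_n/N_n\) be \(T_{n-1}/T_n\) in lowest terms. As \(n\to\infty\),
\[
 \begin{aligned}
 C_G(m_n,N_n;y,x)&=X_1(1_{\frakf})\bigl(1+O(N_n^{-2})\bigr),\\
 C_G(m_n,N_n;x,y)&=X_2(1_{\frakf})\bigl(1+O(N_n^{-2})\bigr).
 \end{aligned}
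\]
\end{theorem}

\noindent
The main theorem applies to every field \(K\) and every class.

\begin{theorem}[Yalkinoglu]\label{thm:main}
Let \(\mathfrak c\) be the strict ray class modulo \(\frakf\) of an integral
ideal \(\mathfrak a\) prime to \(\frakf\). Let \(\eta\gg0\) and \(\omega\) satisfy
\[
 \mathfrak b:=\eta\frakf\mathfrak a^{-1}=\Z\omega+\Z,\qquad 0<\omega'<1<\omega .
\]
Let \((x,y)\in(0,1]\times[0,1)\) be a rational pair such that
\(x\omega+y+\mathfrak b\) belongs to the Shintani orbit
\(\{\ep^j\eta+\mathfrak b:j\in\Z\}\), and put
\begin{equation}\label{eq:fractions}
 \binom{m_n^\pm}{N_n^\pm}=\mp H^{\pm n}\binom01 .
\end{equation}
As \(n\to\infty\), the reduced fractions \(m_n^+/N_n^+\) and \(m_n^-/N_n^-\)
tend to \(\omega\) and \(\omega'\), and
\[
 \begin{aligned}
 C_G(m_n^+,N_n^+;x,y)&=X_1(\mathfrak c)\bigl(1+O((N_n^+)^{-2})\bigr),\\
 C_G(m_n^-,N_n^-;x,y)&=X_2(\mathfrak c)\bigl(1+O((N_n^-)^{-2})\bigr).
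 \end{aligned}
\]
\end{theorem}

\noindent
Both theorems include the \emph{resonant} fractions, those with
\(xm+yN\in\Z\), at which \(D_{m/N}(x,y)\) may be zero.

\noindent
The proof in \cite{yalkinoglu} passes through the upper half-plane. Following
\cite{yalkinoglu-note,kopp}, it writes \(X_i(\mathfrak c)\) as the modulus of
Kopp's cocycle, a meromorphically continued quotient of \(q\)-Pochhammer
symbols. The cocycle is evaluated at \(m/N\) by extending the asymptotic formula
of Bazhanov and Reshetikhin \cite{bazhanov-reshetikhin} to an argument that
moves towards the unit circle, uniformly in sectors. Resonant fractions require
a second asymptotic formula, for the \(q\)-gamma function, and a lemma that
matches the vanishing factors at the two cusps.

\noindent
None of these steps is needed here. The double sine is defined by a Dirichlet
series over lattice points. At a rational slope we group these points along
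parallel lines. The number of points on a line is a linear term plus the
difference of two periodic terms, and \emph{the periodic terms are the exponents
in two normalized cyclic quantum dilogarithms} \(E\). Differentiating the series
at \(s=0\) therefore gives
\begin{equation}\label{eq:intro}
 \log\Sine\Bigl(\frac mN,\,x\frac mN+y\Bigr)
 =\log\frac{E_{-N/m}(1-y,x)}{E_{m/N}(x,y)}+O\Bigl(\frac1{mN}\Bigr),
\end{equation}
whether or not \(m/N\) is resonant. In the product that defines
\(X_i(\mathfrak c)\) these quotients telescope to \(C_G\), and the theorems
follow. Apart from the definition of \(X_i(\mathfrak c)\) by a continued
fraction, we quote only the classical facts on the Hurwitz zeta function listed
in \eqref{eq:lerch}.

\noindent
The ingredients have predecessors. The count is a two-sided form of the formula
of Barlow and Popoviciu \cite{popoviciu}, and Bayad and Beck
\cite{bayad-beck} used such formulas to reduce Barnes zeta functions with
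coprime integer periods to Hurwitz zeta functions. Away from resonance, the exact
form of \eqref{eq:intro} is a real version of the evaluation of Faddeev's
quantum dilogarithm that Garoufalidis and Kashaev obtained by contour
integration \cite[\S1.4]{garoufalidis-kashaev}. Telescoping along the continued
fraction is used for \(q\)-Pochhammer symbols in \cite{yalkinoglu-note,kopp},
and for Sczech's finite sums \cite{sczech} in \cite[\S6.2]{yalkinoglu}. We assume
none of these results. Our contribution is the observation that the count
yields the normalized products of \cite{yalkinoglu} directly, in the resonant
case too, so that the whole proof takes place at real slopes.

\subsection*{Outlook}
\noindent
For totally real fields of higher degree, multiple sine functions take the place
of \(\Sine\), and the lattice points on a hyperplane section of a cone are
counted by a quasi-polynomial. One may ask whether its periodic terms lead to
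similar approximations.

\subsection*{Outline}
\noindent
Section~\ref{sec:shintani} recalls the double sine and the definition of the
invariants. Section~\ref{sec:cyclic} contains the count, which proves
\eqref{eq:intro} in the exact form of Theorem~\ref{thm:rational}. In
Section~\ref{sec:main} we sum over a period and deduce
Theorems~\ref{thm:special} and~\ref{thm:main}.

\section*{Notation and conventions}

\noindent
\emph{Arithmetic.}
We regard \(K\) as a subfield of \(\R\). The conjugate of \(\eta\in K\) is
\(\eta'\), and \(\eta\gg0\) says that \(\eta\) is totally positive. Reduced
fractions have positive denominators. The bracket \([P]\) is \(1\) if the
statement \(P\) holds and \(0\) otherwise.

\noindent
\emph{Zeta functions.}
Dirichlet series are identified with their meromorphic continuations, and a
prime on such a series means \(d/ds\). The Hurwitz zeta function
\(\zeta(s,u)=\sum_{j\ge0}(j+u)^{-s}\), \(0<u\le1\), is holomorphic for
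\(s\ne1\), and \cite[\S13.21]{whittaker-watson}
\begin{equation}\label{eq:lerch}
 \zeta(0,u)=\frac12-u,\qquad \zeta'(0,u)=\log\frac{\Gamma(u)}{\sqrt{2\pi}} .
\end{equation}
The second identity is Lerch's formula.

\noindent
\emph{Estimates.}
Constants implied by \(O\) and \(\asymp\) may depend on \(\frakf,\omega,x,y\),
but never on the approximating fraction.

\section{Shintani invariants and the double sine function}
\label{sec:shintani}

\subsection{The double sine}

\noindent
For \(\tau>0\) and \(0<z<1+\tau\), consider the difference of Barnes zeta
functions
\begin{equation}\label{eq:Z}
 Z(s;\tau,z)=\sum_{i,j\ge0}(z+i\tau+j)^{-s}
             -\sum_{i,j\ge0}(1+\tau-z+i\tau+j)^{-s}\qquad(\re s>2).
\end{equation}
The double sine is defined by
\[
 \log\Sine(\tau,z)=-Z'(0;\tau,z).
\]
We need two standard properties, and include their proof.

\begin{lemma}\label{lem:smooth}
One has \(Z(0;\tau,z)=0\), and \(\log\Sine(\tau,z)\) is a smooth function of
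\((\tau,z)\).
\end{lemma}

\begin{proof}
For \(\re s>2\), termwise integration gives
\(\Gamma(s)Z(s;\tau,z)=\int_0^\infty h(r)r^{s-1}\,dr\), where
\[
 h(r)=\frac{e^{-zr}-e^{-(1+\tau-z)r}}{(1-e^{-\tau r})(1-e^{-r})}
     =\frac{\sinh\bigl((1+\tau-2z)r/2\bigr)}{2\sinh(\tau r/2)\sinh(r/2)} .
\]
This function is odd in \(r\). Hence \(h(r)=c/r+rh_1(r)\), with
\(c=(1+\tau-2z)/\tau\) and with \(h_1\) real analytic in \((r,\tau,z)\), also at
\(r=0\). The identity
\[
 \Gamma(s)Z(s;\tau,z)=\frac c{s-1}+\int_0^1h_1(r)r^s\,dr
                       +\int_1^\infty h(r)r^{s-1}\,dr
\]
continues \(Z\) to \(\re s>-1\). Since \(1/\Gamma(s)=s+O(s^2)\), we see that
\(Z(0;\tau,z)=0\) and that \(Z'(0;\tau,z)\) is the right side at \(s=0\). This
is smooth in \((\tau,z)\), because \(h\) and its derivatives decay exponentially
as \(r\to\infty\), locally uniformly in \((\tau,z)\).
\end{proof}

\subsection{The invariants at the two real embeddings}

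\noindent
Take the data of Theorem~\ref{thm:main}. After multiplying \(\eta\) by a power
of \(\ep\), we may assume that \(x\omega+y\in\eta+\mathfrak b\). We recall the
construction of \cite[\S2.1]{yamamoto}. The minus continued fraction of
\(\omega\),
\[
 \omega_0=\omega,\qquad b_k=\lceil\omega_k\rceil,\qquad
 \omega_{k+1}=\frac1{b_k-\omega_k},
\]
is purely periodic, and \(0<\omega_k'<1<\omega_k\) for all \(k\). If \(\ell\) is
its least period, then \(\omega_1\cdots\omega_\ell=\ep\). Put \(L=g\ell\).
Starting from \((x_0,y_0)=(x,y)\), define \((x_k,y_k)\in(0,1]\times[0,1)\) by
\begin{equation}\label{eq:recursion}
 x_{k+1}\equiv b_kx_k+y_k\pmod\Z,\qquad y_{k+1}=1-x_k .
\end{equation}
By definition \cite[\S5.2]{yamamoto}, the Shintani invariants are
\begin{equation}\label{eq:X}
 X_1(\mathfrak c)=\prod_{k=1}^{L}\Sine(\omega_k,x_k\omega_k+y_k),\qquad
 X_2(\mathfrak c)=\prod_{k=1}^{L}\Sine(\omega_k',x_k\omega_k'+y_k).
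\end{equation}
As noted there, they do not depend on the choice of \(\mathfrak a,\eta,\omega\).

\begin{definition}
A \emph{closed chain} is a sequence of rational points
\((x_k,y_k)\in[0,1]^2\setminus\Z^2\), \(0\le k\le L\), that satisfies
\eqref{eq:recursion} and \((x_L,y_L)=(x_0,y_0)\).
\end{definition}

\begin{lemma}\label{lem:period}
With \(V_k=\left(\begin{smallmatrix}b_k&-1\\1&0\end{smallmatrix}\right)\) one
has \(V_0\cdots V_{L-1}=G^{-1}\). The points \((x_k,y_k)\) attached to
\(\mathfrak c\) form a closed chain.
\end{lemma}

\begin{proof}
Since \(V_k(\omega_{k+1},1)\trans=\omega_{k+1}(\omega_k,1)\trans\), the integral
matrix \(V_0\cdots V_{L-1}\) multiplies \((\omega,1)\trans\) by \(\ep^g\). It
therefore equals \(H^g\). By \eqref{eq:recursion},
\[
 (x_k,y_k)\equiv(x,y)V_0\cdots V_{k-1}\pmod{\Z^2}.
\]
We have \(\eta\notin\mathfrak b\), because \(\mathfrak a\not\subseteq\frakf\), so
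none of these rows is integral. Finally, \((x,y)H^g\) is the coordinate row of
\(\ep^g(x\omega+y)\). It is congruent to \((x,y)\), because
\((\ep^g-1)\eta\in\eta\frakf=\mathfrak a\mathfrak b\subseteq\mathfrak b\). As
\((x_L,y_L)\) and \((x,y)\) both lie in \((0,1]\times[0,1)\), they are equal.
\end{proof}

\section{Cyclic quantum dilogarithm}
\label{sec:cyclic}

\subsection{The normalized products}

\noindent
Let \(m/N\) be a reduced fraction and let \(x,y\in[0,1]\). Put
\[
 u_j=(j+x)\frac mN+y\quad(0\le j<N),\qquad \rho=\e(xm+yN).
\]
The numbers \(\e(u_j)\) are the \(N\) distinct \(N\)-th roots of \(\rho\). So no
\(u_j\) is an integer if \(\rho\ne1\), and exactly one, say \(u_k\), is an
integer if \(\rho=1\). The following is \cite[Definition~3.2]{yalkinoglu}.

\begin{definition}\label{def:quotient}
Set
\[
 E_{m/N}(x,y)=
 \begin{cases}
  |1-\rho|^{x/N}\,|D_{m/N}(x,y)|,&\rho\ne1,\\[2pt]
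  N^{-k/N}\prod_{j\ne k}|1-\e(u_j)|^{j/N},&\rho=1.
 \end{cases}
\]
If \(G(m,N)\trans=(M,p)\trans\) with \(p>0\), the \emph{normalized cyclic
quotient} is
\[
 C_G(m,N;x,y)=E_{m/N}(x,y)\big/E_{M/p}(x,y).
\]
\end{definition}

\noindent
As observed in \cite[\S3.3]{yalkinoglu}, one formula covers both cases:
\begin{equation}\label{eq:E}
 E_{m/N}(x,y)=\prod_{j=0}^{N-1}d_N(u_j)^{(j+x)/N},\qquad
 d_N(u)=\begin{cases}|1-\e(u)|,&u\notin\Z,\\ 1/N,&u\in\Z.\end{cases}
\end{equation}
To check it, split off the factor \(\bigl(\prod_jd_N(u_j)\bigr)^{x/N}\). The
product in parentheses is \(|1-\rho|\) if \(\rho\ne1\), and \(N\cdot N^{-1}=1\)
if \(\rho=1\).

\noindent
The number \(d_N(u)\) is the zeta-regularized product over an arithmetic
progression, provided that we give the term \(0\) the right size. For real \(t\)
and \(u\) put
\[
 |t|_*=\begin{cases}|t|,&t\ne0,\\ 1/(2\pi),&t=0,\end{cases}
 \qquad\qquad
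 \xi_N(s,u)=\sum_{t\in N(u+\Z)}|t|_*^{-s}.
\]

\begin{lemma}\label{lem:progression}
For every \(u\in\R\) one has \(-\xi_N'(0,u)=\log d_N(u)\).
\end{lemma}

\begin{proof}
We may assume \(0\le u<1\). If \(u\ne0\), then
\(\xi_N(s,u)=N^{-s}\bigl(\zeta(s,u)+\zeta(s,1-u)\bigr)\), and \eqref{eq:lerch}
gives
\[
 \xi_N'(0,u)=\log\frac{\Gamma(u)\Gamma(1-u)}{2\pi}=-\log(2\sin\pi u).
\]
If \(u=0\), then \(\xi_N(s,0)=2N^{-s}\zeta(s,1)+(2\pi)^s\), whose derivative at
\(0\) is \(\log N-\log2\pi+\log2\pi=\log N\).
\end{proof}

\subsection{Lattice points on a line}

\noindent
The error term in \eqref{eq:intro} comes from one more series,
\[
 R(s,\delta)=\sum_{t\in\delta+\Z}t\,|t|_*^{-s},\qquad
 \kappa(\delta)=R'(0,\delta).
\]
It depends only on \(\delta\) modulo \(\Z\). It is zero for \(\delta=0\) and
equals \(\zeta(s-1,\delta)-\zeta(s-1,1-\delta)\) for \(0<\delta<1\), so
\(\kappa(\delta)\) is well defined.

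\begin{theorem}\label{thm:rational}
Let \(m,N\) be coprime positive integers and let
\((x,y)\in[0,1]^2\setminus\Z^2\). Then
\begin{equation}\label{eq:rational}
 \log\Sine\Bigl(\frac mN,\,x\frac mN+y\Bigr)
 =\log\frac{E_{-N/m}(1-y,x)}{E_{m/N}(x,y)}-\frac{\kappa(xm+yN)}{mN}.
\end{equation}
\end{theorem}

\begin{proof}
Put \(\delta=xm+yN\), so that \(0<\delta<m+N\). The function
\[
 t(i,j)=m(i+x)+N(j+y)
\]
maps \(\Z^2\) onto \(\delta+\Z\). It is positive on the quadrant \(i,j\ge0\) and
negative on the quadrant \(i,j<0\). The weight \([i\ge0]-[j<0]\) is \(1\) on
the former quadrant, \(-1\) on the latter, and \(0\) elsewhere. Replacing
\((i,j)\) by \((-1-i,-1-j)\) in the second sum of \eqref{eq:Z}, we obtain for
\(\re s>2\)
\begin{equation}\label{eq:grouped}
 N^{-s}Z\Bigl(s;\frac mN,\frac\delta N\Bigr)
 =\sum_{t\in\delta+\Z}\nu(t)\,|t|_*^{-s},\qquad
 \nu(t)=\sum_{t(i,j)=t}\bigl([i\ge0]-[j<0]\bigr).
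\end{equation}
All points with \(t(i,j)=0\) have weight zero, so the choice of \(|0|_*\) does
not affect this identity.

We now compute \(\nu(t)\). The lattice points on the line \(t(i,j)=t\) form a
progression with step \((N,-m)\). Along it, the condition \(i\ge0\) starts to
hold at the unique point \(P\) with first coordinate \(a\in\{0,\dots,N-1\}\).
The condition \(j<0\) starts to hold at the unique point \(Q\) with second
coordinate \(-1-b\), where \(b\in\{0,\dots,m-1\}\). Hence \(\nu(t)\) is the
signed number of steps from \(P\) to \(Q\), and \(Q=(a+N\nu(t),\,-1-b)\). The
equation \(t(Q)=t\) now reads
\begin{equation}\label{eq:count}
 \nu(t)=\frac t{mN}-\frac{a+x}N+\frac{b+1-y}m .
\end{equation}

A given \(a\) occurs exactly for \(t\in m(a+x)+Ny+N\Z\), and a given \(b\)
exactly for \(t\in-N(b+1-y)+mx+m\Z\). Substituting \eqref{eq:count} into
\eqref{eq:grouped}, and rearranging the absolutely convergent sums, we find
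\[
 \begin{aligned}
 N^{-s}Z\Bigl(s;\frac mN,\frac\delta N\Bigr)=\frac{R(s,\delta)}{mN}
 &-\sum_{a=0}^{N-1}\frac{a+x}N\,\xi_N\Bigl(s,(a+x)\frac mN+y\Bigr)\\
 &+\sum_{b=0}^{m-1}\frac{b+1-y}m\,\xi_m\Bigl(s,-(b+1-y)\frac Nm+x\Bigr).
 \end{aligned}
\]
Continue to \(s=0\) and apply \(-d/ds\). Since \(Z\) vanishes at \(s=0\), the
left side becomes \(\log\Sine(m/N,\delta/N)\). By Lemma~\ref{lem:progression}
and \eqref{eq:E}, the sum over \(a\) becomes \(\log E_{m/N}(x,y)\) and the sum
over \(b\) becomes \(\log E_{-N/m}(1-y,x)\). This is \eqref{eq:rational}.
\end{proof}

\begin{example}
The fraction \(2/1\) is resonant for \((x,y)=(\frac12,0)\). Here
\(E_{2/1}(\frac12,0)=1\) and
\(E_{-1/2}(1,\frac12)=(\frac12)^{1/2}\cdot2\). The theorem gives
\(\Sine(2,1)=\sqrt2\), in agreement with the identity
\(\Sine(\tau,1)=\sqrt\tau\) of \cite[\S3.3]{yamamoto}.
\end{example}

\begin{remark}
Hurwitz's functional equation gives
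\(2\pi\kappa(\delta)=\sum_{j\ge1}j^{-2}\sin(2\pi j\delta)\), the Clausen
function that appears in \cite[Theorem~3.6]{yalkinoglu}. We shall use only the
periodicity of \(\kappa\).
\end{remark}

\section{Shintani invariants as limits of cyclic quotients}
\label{sec:main}

\subsection{Telescoping over a period}

\noindent
One estimate serves both embeddings and every sequence of fractions.

\begin{proposition}\label{prop:estimate}
Let \((x_k,y_k)\) be a closed chain, and let \((\theta_k)\) be either of the
sequences \((\omega_k)\) and \((\omega_k')\). For all reduced fractions \(m/N\)
in a neighbourhood of \(\theta_0\), the quotient \(C_G(m,N;x_0,y_0)\) is
defined, and
\[
 \log C_G(m,N;x_0,y_0)=\sum_{k=1}^L\log\Sine(\theta_k,x_k\theta_k+y_k)
 +O\Bigl(\Bigl|\frac mN-\theta_0\Bigr|+\frac1{N^2}\Bigr).
\]
\end{proposition}

\begin{proof}
Put \(\tau_0=\tau\) and \(\tau_{k+1}=1/(b_k-\tau_k)\). At \(\tau=\theta_0\) we
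have \(\tau_k=\theta_k>0\). So \(\tau_0,\dots,\tau_L\) are smooth positive
functions of \(\tau\) on a compact interval \(I\) centred at \(\theta_0\). By
Lemma~\ref{lem:smooth}, the function
\[
 F(\tau)=\sum_{k=1}^L\log\Sine(\tau_k,x_k\tau_k+y_k)
\]
satisfies \(F(\tau)=F(\theta_0)+O(|\tau-\theta_0|)\) on \(I\).

Now let \(\tau=m/N\in I\). Define integers by \(q_{-1}=m\), \(q_0=N\) and
\(q_{k+1}=b_kq_k-q_{k-1}\). By induction, for \(0\le k\le L\),
\[
 \tau_k=\frac{q_{k-1}}{q_k},\qquad q_k=\frac N{\tau_1\cdots\tau_k}.
\]
In particular \(q_k>0\) and \(q_k\asymp N\). Since
\((q_k,q_{k+1})\trans=V_k^{-1}(q_{k-1},q_k)\trans\), these fractions are
reduced, and \((q_{L-1},q_L)\trans=G(m,N)\trans\) by Lemma~\ref{lem:period}.
Write \(E_k=E_{\tau_k}(x_k,y_k)\). The chain is closed, so
\(C_G(m,N;x_0,y_0)=E_0/E_L\).

For \(1\le k\le L\), the fraction \(-1/\tau_k=\tau_{k-1}-b_{k-1}\) has the same
denominator as \(\tau_{k-1}\). By \eqref{eq:recursion} we have
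\(1-y_k=x_{k-1}\) and, for every integer \(j\),
\[
 (j+x_{k-1})(\tau_{k-1}-b_{k-1})+x_k
 \equiv(j+x_{k-1})\tau_{k-1}+y_{k-1}\pmod\Z .
\]
Thus \(E_{-1/\tau_k}(1-y_k,x_k)=E_{k-1}\), factor by factor in \eqref{eq:E}.
Applying Theorem~\ref{thm:rational} to each term of \(F\) gives
\[
 F\Bigl(\frac mN\Bigr)=\sum_{k=1}^L\log\frac{E_{k-1}}{E_k}
 -\sum_{k=1}^L\frac{\kappa(x_kq_{k-1}+y_kq_k)}{q_{k-1}q_k}.
\]
The first sum is \(\log C_G(m,N;x_0,y_0)\). Since \(x_k,y_k\) are fixed rational
numbers, the arguments of \(\kappa\) lie in a fixed finite set modulo \(\Z\).
The second sum is therefore \(O(N^{-2})\).
\end{proof}

\subsection{The Chebyshev fractions}

\begin{proof}[Proof of Theorem~\ref{thm:special}]
Take \(\mathfrak a=\mathfrak b=\mathcal O_K\), \(\eta=1/\alpha\) and
\(\omega=\ep\). Then \(\omega_k=\ep\) and \(b_k=T_1\) for all \(k\). Since
\(N_n\le T_n\),
\[
 \frac{m_n}{N_n}-\ep'=\frac{(\ep-\ep')\ep^{-n}}{T_n}=O(T_n^{-2})=O(N_n^{-2}).
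\]
Proposition~\ref{prop:estimate} with \(\theta_k=\ep'\), together with
\eqref{eq:X}, gives the formula for \(X_2\).

Read backwards, \eqref{eq:recursion} says that \(x_k=1-y_{k+1}\) and
\(y_k\equiv T_1y_{k+1}+x_{k+1}\pmod\Z\). So \(k\mapsto(y_{L-k},x_{L-k})\) is also
a closed chain, and it starts at \((y,x)\). For this chain the proposition gives
\[
 \log C_G(m_n,N_n;y,x)=\sum_{k=1}^{L}\log\Sine(\ep',y_k\ep'+x_k)+O(N_n^{-2}).
\]
By \eqref{eq:Z} we have \(Z(s;1/\tau,z/\tau)=\tau^sZ(s;\tau,z)\), whence
\(\Sine(1/\tau,z/\tau)=\Sine(\tau,z)\) by Lemma~\ref{lem:smooth}. Thus
\(\Sine(\ep',y_k\ep'+x_k)=\Sine(\ep,x_k\ep+y_k)\), and the sum is
\(\log X_1(1_{\frakf})\).
\end{proof}

\subsection{An arbitrary ray class}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The columns \eqref{eq:fractions} are primitive, because
\(H\in\mathrm{SL}_2(\Z)\). Expanding \((0,1)\trans\) in the eigenvectors of
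\(H\), we have for every \(n\in\Z\)
\[
 H^n\binom01=\frac1{\omega-\omega'}
 \left(\omega\ep^{-n}\binom{\omega'}1-\omega'\ep^{n}\binom\omega1\right).
\]
Since \(0<\omega'<\omega\), it follows that \(N_n^\pm>0\) and
\(N_n^\pm\asymp\ep^n\) for large \(n\), and that
\[
 m_n^+-\omega N_n^+=\omega\ep^{-n},\qquad
 m_n^--\omega'N_n^-=-\omega'\ep^{-n}.
\]
Hence \(m_n^+/N_n^+=\omega+O((N_n^+)^{-2})\) and
\(m_n^-/N_n^-=\omega'+O((N_n^-)^{-2})\). Apply Proposition~\ref{prop:estimate}
to the closed chain of Lemma~\ref{lem:period}, first with \(\theta_k=\omega_k\)
and then with \(\theta_k=\omega_k'\). By \eqref{eq:X},
\[
 \begin{aligned}
 \log C_G(m_n^+,N_n^+;x,y)&=\log X_1(\mathfrak c)+O((N_n^+)^{-2}),\\
 \log C_G(m_n^-,N_n^-;x,y)&=\log X_2(\mathfrak c)+O((N_n^-)^{-2}).
 \end{aligned}
\]
Exponentiating completes the proof.
\end{proof}

\section*{Declaration of AI use}
\noindent
This paper, including its proofs, was written by an AI system. No step relies
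on machine computation.

\begin{thebibliography}{99}

\bibitem{bayad-beck}
A.~Bayad and M.~Beck,
\emph{Relations for Bernoulli--Barnes numbers and Barnes zeta functions},
Int. J. Number Theory \textbf{10} (2014), 1321--1335; arXiv:1301.7097.

\bibitem{bazhanov-reshetikhin}
V.~V.~Bazhanov and N.~Yu.~Reshetikhin,
\emph{Remarks on the quantum dilogarithm},
J. Phys. A \textbf{28} (1995), 2217--2226.

\bibitem{garoufalidis-kashaev}
S.~Garoufalidis and R.~Kashaev,
\emph{Evaluation of state integrals at rational points},
Commun. Number Theory Phys. \textbf{9} (2015), 549--582; arXiv:1411.6062.

\bibitem{kopp}
G.~S.~Kopp,
\emph{The Shintani--Faddeev modular cocycle: Stark units from $q$-Pochhammer
ratios}, arXiv:2411.06763.

\bibitem{popoviciu}
T.~Popoviciu,
\emph{Asupra unei probleme de parti\c{t}ie a numerelor},
Acad. R. P. Rom\^ane Fil. Cluj Stud. Cerc. \c{S}ti. \textbf{4} (1953), 7--58.

\bibitem{radchenko-wheeler}
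D.~Radchenko and C.~Wheeler,
\emph{Real quadratic fields and finite quantum dilogarithms I},
arXiv:2609.21892.

\bibitem{sczech}
R.~Sczech,
\emph{A new formula for calculating Stark units over real quadratic number
fields}, RIMS K\^oky\^uroku \textbf{925} (1995).

\bibitem{shintani}
T.~Shintani,
\emph{On a Kronecker limit formula for real quadratic fields},
J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{24} (1977), 167--199.

\bibitem{whittaker-watson}
E.~T.~Whittaker and G.~N.~Watson,
\emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

\bibitem{yalkinoglu-note}
B.~Yalkinoglu,
\emph{A note on Shintani's invariants}, arXiv:2408.07309.

\bibitem{yalkinoglu}
B.~Yalkinoglu,
\emph{Shintani invariants and cyclic quantum dilogarithms}, arXiv:2508.18320.

\bibitem{yamamoto}
S.~Yamamoto,
\emph{On Kronecker limit formulas for real quadratic fields},
J. Number Theory \textbf{128} (2008), 426--450; arXiv:math/0602615.

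\end{thebibliography}

\end{document}
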